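\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BH}{\mathscr B(H)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Band edges for operator coefficients]{A short proof of the band edge
theorems for difference equations with operator coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 47B36, 47B39, 47A40.}

\begin{abstract}
Sher, Silva, Vertman and Winklmeier proved that a Jacobi operator with
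operator coefficients has a norm continuous scattering matrix and, if the
perturbation is compact, finite discrete spectrum, provided that the
Wronskians at the band edges have closed range. We give a short
self-contained proof. Both statements are read off from one approximate left
inverse for the Cauchy data of the Jost solutions. The argument needs only
one finite moment, in place of two and three respectively, and it identifies
the scattering matrix at the band edges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Statement of the problem}

Let $H$ be a complex Hilbert space of any dimension and $\BH$ the algebra of
bounded operators on it. Invertible always means boundedly invertible, and
limits of operators are norm limits unless stated otherwise. Self-adjoint
operators $A_n,B_n\in\BH$, $n\in\mathbb Z$, determine the expression
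\[
 (\tau u)_n=A_{n-1}u_{n-1}+B_nu_n+A_nu_{n+1},
\]
which can be applied to sequences of vectors or of operators.

\begin{definition}
The \emph{$k$-th moment condition} is
\[
 \sum_{n\in\mathbb Z}|n|^k\big(\|I-A_n\|+\|B_n\|\big)<\infty .
\]
The \emph{exponential moment condition} is the same with the weight
$e^{\varepsilon|n|}$, for some $\varepsilon>0$, in place of $|n|^k$.
\end{definition}

\emph{Throughout the paper, every $A_n$ is invertible and the first moment
condition holds.} Then $\tau$ defines a bounded self-adjoint operator
$\mathcal J$ on $\ell^2(\mathbb Z,H)$. The choice $A_n=I$, $B_n=0$ gives the
free operator $\mathcal J_0$. The Fourier transform turns $\mathcal J_0$ into
multiplication by $2\cos\theta$, so $\sigma_{ess}(\mathcal J_0)=[-2,2]$.

Write $\lambda=z+z^{-1}$ with $0<|z|\le1$. The \emph{Jost solutions} are the
$\BH$-valued solutions of $\tau U=\lambda U$ with
\begin{equation}\label{eq:asymp}
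 U^\pm_n(z)=z^{\pm n}\big(I+o(1)\big),\qquad n\to\pm\infty .
\end{equation}
For $|z|=1$, $z\ne\pm1$, the \emph{scattering matrix} is the operator
$\mathtt S(z)$ on $H^2=H\oplus H$ determined by
\begin{equation}\label{eq:Sdef}
 \big[\,U^-(z^{-1}),\ U^+(z^{-1})\,\big]
 =\big[\,U^+(z),\ U^-(z)\,\big]\,\mathtt S(z).
\end{equation}
The problem is to describe $\mathtt S(z)$ and the eigenvalues of $\mathcal J$
near the band edges $z=\pm1$, that is, $\lambda=\pm2$. The answer involves
the \emph{Wronskian}
\[
 W_n(U^*,V)=U_{n-1}^*A_{n-1}V_n-U_n^*A_{n-1}V_{n-1},
\]
written without the subscript when it is constant in $n$.

\begin{remark}
We use the notation of \cite{SSVW}, with one necessary adjustment. The
relation defining $\mathtt S$ is printed there with $U^-(z)$ and
$U^-(z^{-1})$ interchanged. That form is correct when the left Jost solution
is normalized to behave like $z^n$, as in \cite{BFGS}. Combined with
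\eqref{eq:asymp} it has no solution even for $\mathcal J_0$, where it reads
$[z^{-n},z^{-n}]=[z^n,z^n]\,\mathtt S(z)$. Formula \eqref{eq:Sdef} is the
intended relation in the normalization \eqref{eq:asymp}. The two
normalizations agree at $z=\pm1$, so the hypotheses below are not affected.
\end{remark}

\subsection{Historical background on the band edges}

The band edges are delicate when $\tau u=\pm2u$ has bounded solutions, since
with only one moment the Jost solutions need not be differentiable at
$z=\pm1$. For Schr\"odinger operators on the line, continuity of the
scattering matrix in this situation was proved by Klaus \cite{Kla} for scalar
potentials and by Aktosun, Klaus and van der Mee \cite{AKV} for matrix
potentials. Aktosun, Klaus and Weder \cite{AKW} treated the half-line. For
scalar Jacobi operators see Egorova, Holzleitner and Teschl \cite{EHT} and
the references there; that proof uses transformation operators and the
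Marchenko equation.

The closest finite-dimensional work is that of Ballesteros, Franco, Garro and
Schulz-Baldes \cite{BFGS}, who assume $\dim H<\infty$, $A_n=I$ and one
moment. They avoid the Jordan decomposition used in \cite{AKV}. Their proof
rests on Gronwall estimates for auxiliary solutions with prescribed values at
two sites.

The infinite-dimensional theorems are due to Sher, Silva, Vertman and
Winklmeier \cite{SSVW}, who prove them by two separate arguments. For
continuity of $\mathtt S$, they differentiate the Jost solutions, which takes
two moments, and analyze a Schur complement. For finiteness of the discrete
spectrum, they perturb Riesz projections, extract a convergent sequence of
null vectors and adapt an orthogonality argument of Guseinov, which takes
three moments.

\subsection{Statements of the main results}

For $z_0\in\{1,-1\}$ put
\[
 \mathcal W(z_0)=W\big(U^+(z_0)^*,U^-(z_0)\big),\qquad
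 \Theta=\begin{bmatrix}0&I\\ I&0\end{bmatrix},
\]
and let $\Pi(z_0)$ be the orthogonal projection of $H^2$ onto
\[
 \{(x,y)\in H^2:\ U^+_n(z_0)x+U^-_n(z_0)y=0\ \text{ for all }n\}.
\]

\subsubsection*{\underline{I. Continuity of the scattering matrix}}\ \medskip

\noindent The first theorem contains \cite[Theorem 1.4]{SSVW}, where the
second moment condition is assumed.

\begin{theorem}\label{thm:S}
If $\mathcal W(z_0)$ has closed range, then
\[
 \mathtt S(z)\longrightarrow\big(I-2\Pi(z_0)\big)\Theta
 \qquad\text{as } z\to z_0,\ |z|=1 .
\]
If both $\mathcal W(1)$ and $\mathcal W(-1)$ have closed range, then
$\mathtt S$ extends to a norm continuous function on the unit circle.
\end{theorem}

\subsubsection*{\underline{II. Finiteness of the discrete spectrum}}\ \medskip

\noindent The second theorem contains \cite[Theorem 1.5]{SSVW}, where the
third moment condition is assumed.

\begin{theorem}\label{thm:eig}
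If $\mathcal W(z_0)$ has closed range, then the eigenvalues of $\mathcal J$
outside $[-2,2]$ do not accumulate at $2z_0$. If both $\mathcal W(1)$ and
$\mathcal W(-1)$ have closed range and all $A_n-I$ and $B_n$ are compact,
then the discrete spectrum of $\mathcal J$ is finite.
\end{theorem}

\subsubsection*{\underline{III. The method}}\ \medskip

\noindent Let $Y(z)$ be the block matrix of the values of $U^+(z)$ and
$U^-(z)$ at the sites $0$ and $1$. Then
$\mathtt S(z)=Y(z)^{-1}Y(z^{-1})\Theta$, and each eigenvalue outside $[-2,2]$
produces a null vector of $Y(z)$. Proposition~\ref{prop:D} exhibits an
operator $D(z)$ with
\[
 D(z)Y(z)\to I,\qquad D(z)Y(z^{-1})\to I-2\Pi(1)\qquad(z\to1),
\]
and both theorems follow at once. No auxiliary solutions, Gronwall estimates,
transformation operators, Schur complements or Riesz projections are needed.
Compactness enters only through Weyl's theorem.

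Several ingredients are borrowed. The Volterra iteration in
Section~\ref{sec:jost} and the flux identity in Section~\ref{sec:Sexist} are
classical; compare \cite{BFGS,SSVW}. The idea of pairing the Jost solution at
$z$ with the one at the band edge is also known. Lemma~\ref{lem:key} is the
counterpart of \cite[Proposition 5.2]{AKW}, and the scalar version of this
Wronskian is used in \cite[Section 2]{EHT}, following Egorova, Michor and
Teschl. Writing $\mathtt S$ as a quotient, with an involution as its limit,
parallels the half-line theory \cite{AKW,AW}. What we contribute is the
telescoping proof of Lemma~\ref{lem:key} and the left inverse $D(z)$.

The preparatory Theorems 1.2 and 1.3 of \cite{SSVW}, on Jost solutions and
fundamental systems, are recovered along the way; see
Appendix~\ref{app:moments}. The trace class estimate
\cite[Theorem 1.7]{SSVW} is independent of these results and is not treated
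here. Appendix~\ref{app:range} shows that the closed range hypothesis cannot
be removed. Neither appendix is used in the proofs of the two theorems.

\section{Construction of the Jost solutions}\label{sec:jost}

\begin{proposition}\label{prop:jost}
The Jost solutions exist for $0<|z|\le1$. For each $n$, the functions
$z^{\mp n}U_n^\pm(z)$ extend continuously to $|z|\le1$ and are holomorphic in
$|z|<1$. Moreover, $F_n(z)=z^{-n}U_n^+(z)$ satisfies
\begin{equation}\label{eq:BV}
 \sum_{n\ge0}\ \sup_{|z|\le1}\|F_{n+1}(z)-F_n(z)\|<\infty .
\end{equation}
\end{proposition}

\begin{proof}
For $U_n=z^nF_n$, the equation $\tau U=\lambda U$ reads
\begin{equation}\label{eq:F}
 A_{n-1}(F_{n-1}-F_n)=z^2A_n(F_n-F_{n+1})+Q_n(z)F_n ,
\end{equation}
where $Q_n(z)=(I-A_{n-1})-zB_n+z^2(I-A_n)$. For $|z|\le1$,
\[
 \|Q_n(z)\|\le q_n:=\|I-A_{n-1}\|+\|B_n\|+\|I-A_n\| .
\]
Since $A_n\to I$ as $|n|\to\infty$, the number $a=\sup_n\|A_n^{-1}\|$ is
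finite. Choose $N\ge0$ with $a\sum_{m>N}mq_m\le\frac12$, and consider
\begin{equation}\label{eq:volterra}
 F_n=I+\sum_{j\ge n}A_j^{-1}\sum_{m>j}z^{2(m-j-1)}Q_m(z)F_m,\qquad n\ge N .
\end{equation}
Each $m$ occurs at most $m$ times in the double sum. The sum therefore
defines an operator of norm at most $\frac12$ on bounded sequences
$\{F_n\}_{n\ge N}$. Truncating in $m$ shows that this operator is a uniform
limit of polynomials in $z$ on $|z|\le1$. The Neumann series gives a solution
with $\|F_n(z)\|\le2$, continuous on the closed disc and holomorphic inside.
By \eqref{eq:volterra},
\begin{equation}\label{eq:tail}
 \|F_n-I\|\le2a\sum_{m>n}mq_m,\qquad
 A_n(F_n-F_{n+1})=\sum_{m>n}z^{2(m-n-1)}Q_m(z)F_m .
\end{equation}
The first relation gives \eqref{eq:asymp}. The second gives \eqref{eq:F} for
$n>N$, and also $\|F_{n+1}-F_n\|\le2a\sum_{m>n}q_m$, which is summable in
$n\ge N$. Now define $F_{N-1},F_{N-2},\dots$ by \eqref{eq:F}. This preserves
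continuity and holomorphy, and completes the construction of $U^+$.

The reflection
\begin{equation}\label{eq:reflect}
 (u_n,\,A_n,\,B_n)\longmapsto(u_{-n},\,A_{-n-1},\,B_{-n})
\end{equation}
preserves the equation and the hypotheses, and yields $U^-$.
\end{proof}

\section{Wronskians and the Cauchy data of the Jost solutions}

\subsection{Wronskians and fundamental systems}

If $\tau U=\mu U$ and $\tau V=\lambda V$, then
\begin{equation}\label{eq:green}
 W_{n+1}(U^*,V)-W_n(U^*,V)=U_n^*(\tau V)_n-(\tau U)_n^*V_n
 =(\lambda-\bar\mu)\,U_n^*V_n .
\end{equation}
For $\lambda=\bar\mu$ the Wronskian is thus constant. Evaluating it at
$\pm\infty$ with \eqref{eq:asymp} gives
\begin{align}
 W\big(U^\pm(\bar z)^*,U^\pm(z)\big)&=0, &&0<|z|\le1,\label{eq:W0}\\
 W\big(U^\pm(z)^*,U^\pm(z)\big)&=\pm(z-\bar z)I, &&|z|=1.\label{eq:W1}
\end{align}

Write $\widehat U=\left[\begin{smallmatrix}U_0\\U_1\end{smallmatrix}\right]$
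for the Cauchy data of a sequence $U$, so that
\[
 W_1(U^*,V)=\widehat U^*\Omega\widehat V,\qquad
 \Omega=\begin{bmatrix}0&A_0\\-A_0&0\end{bmatrix}.
\]
As the $A_n$ are invertible, a solution of $\tau u=\lambda u$ is determined
by $\widehat u$, and $\widehat u\mapsto(u_n,u_{n+1})$ is an invertible
operator on $H^2$ for each $n$. We call two operator solutions $R,V$ a
\emph{fundamental system} if $[\widehat R,\widehat V]$ is invertible on
$H^2$. Every operator or vector solution is then $R\alpha+V\beta$, with unique
coefficients in $\BH$ or $H$ respectively.

\begin{lemma}\label{lem:fund}
Let $0<|z|\le1$ and let $R$ be $U^+$ or $U^-$.
\begin{enumerate}
\item If $u$ is a vector solution of $\tau u=\lambda u$ and
$W(R(\bar z)^*,u)=0$, then $u=R(z)x$ for some $x\in H$.
\item If $V$ is an operator solution of $\tau V=\lambda V$, then
$[\widehat R(z),\widehat V]$ is invertible, or has closed range, exactly when
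$W(R(\bar z)^*,V)$ has the same property.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:asymp}, there is $n$ such that $R_n(z)$ and $R_n(\bar z)$ are
invertible. The operator
\[
 X:\ \widehat u\longmapsto\big(R_n(z)^{-1}u_n,\ W_{n+1}(R(\bar z)^*,u)\big)
\]
is invertible on $H^2$, because it is triangular in $(u_n,u_{n+1})$ with
diagonal entries $R_n(z)^{-1}$ and $R_n(\bar z)^*A_n$. By \eqref{eq:W0},
$X\widehat R(z)x=(x,0)$, which proves (1). It also gives
\[
 X\,[\widehat R(z),\widehat V]
 =\begin{bmatrix}I&0\\0&W(R(\bar z)^*,V)\end{bmatrix}
  \begin{bmatrix}I&R_n(z)^{-1}V_n\\0&I\end{bmatrix},
\]
which proves (2).
\end{proof}

Any solution with the asymptotics of $R(z)$ has zero Wronskian with
$R(\bar z)^*$. So (1) also shows that \eqref{eq:asymp} determines the Jost
solutions uniquely.

\subsection{The Wronskian at a band edge}

The substitution $(u_n,B_n,z)\mapsto((-1)^nu_n,-B_n,-z)$ carries Jost
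solutions to Jost solutions. It preserves $\mathtt S$ and $\Pi$, and changes
the sign of $\mathcal W$ and of the eigenvalues. \emph{It therefore suffices
to treat $z_0=1$.} We write $\Pi=\Pi(1)$, and $z\to1$ means that $|z|\le1$
and $z\ne1$.

\begin{lemma}\label{lem:key}
For each fixed $n$,
\[
 W_n\big(U^\pm(1)^*,U^\pm(z)\big)=\pm(z-1)\big(I+o(1)\big),\qquad z\to1 .
\]
\end{lemma}

\begin{proof}
The reflection \eqref{eq:reflect} turns $W_n$ into $-W_{1-n}$, so we need
only consider $U^+$. Put $C_n(z)=F_n(1)^*F_n(z)$ and
\[
 E_n=W_n\big(U^+(1)^*,U^+(z)\big)-(z-1)z^{n-1}C_n(z).
\]
For fixed $z$, \eqref{eq:asymp} shows that $E_n\to0$ as $n\to\infty$. Since
$\lambda-2=(z-1)^2/z$, formula \eqref{eq:green} gives
\begin{align*}
 E_{n+1}-E_n&=(z-1)^2z^{n-1}C_n-(z-1)z^nC_{n+1}+(z-1)z^{n-1}C_n\\
 &=-(z-1)z^n(C_{n+1}-C_n).
\end{align*}
Summing from $n$ to $\infty$, we obtain
\[
 \frac{W_n\big(U^+(1)^*,U^+(z)\big)}{z-1}
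 =z^{n-1}C_n(z)+\sum_{m\ge n}z^m\big(C_{m+1}(z)-C_m(z)\big).
\]
By \eqref{eq:BV} the series converges uniformly on $|z|\le1$. The right side
is thus continuous at $z=1$, where it telescopes to $\lim_mC_m(1)=I$.
\end{proof}

\subsection{An approximate left inverse}

Put $Y(z)=[\widehat U^+(z),\widehat U^-(z)]$. This operator on $H^2$ is
continuous in $z$, and $\Pi$ is the orthogonal projection onto $\ker Y(1)$.

\begin{proposition}\label{prop:D}
If $\mathcal W(1)$ has closed range, there are bounded operators $D(z)$ on
$H^2$ such that, as $z\to1$,
\[
 D(z)Y(z)\to I\quad(|z|\le1),\qquad
 D(z)Y(z^{-1})\to I-2\Pi\quad(|z|=1).
\]
\end{proposition}

\begin{proof}
Let $\Pi_+,\Pi_-\colon H^2\to H$ be the two block rows of $\Pi$, so that
$[\Pi_+^*,\Pi_-^*]=\Pi^*=\Pi$. The identity $Y(1)\Pi=0$ says that
$\widehat U^+(1)\Pi_+=-\widehat U^-(1)\Pi_-$. Hence one and the same operator
$L$ has the two expressions
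\[
 L=\Pi_+^*\,\widehat U^+(1)^*\,\Omega=-\Pi_-^*\,\widehat U^-(1)^*\,\Omega .
\]
Use the first on the first column of $Y(z)$, and the second on the second
column. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:L}
\begin{split}
 LY(z)&=\Big[\,\Pi_+^*W_1\big(U^+(1)^*,U^+(z)\big),\
        -\Pi_-^*W_1\big(U^-(1)^*,U^-(z)\big)\Big]\\
 &=(z-1)\big(\Pi+o(1)\big).
\end{split}
\end{equation}
Now we use the hypothesis. By Lemma~\ref{lem:fund}(2), $Y(1)$ has closed
range, so $Y(1)\colon(\ker Y(1))^\perp\to\ran Y(1)$ has a bounded inverse.
Extend this inverse by zero on $(\ran Y(1))^\perp$ to obtain a bounded
operator $G$ with $GY(1)=I-\Pi$. Set
\[
 D(z)=G+(z-1)^{-1}L .
\]
Then $D(z)Y(z)\to(I-\Pi)+\Pi$. Since $(z^{-1}-1)/(z-1)\to-1$, we also have
$D(z)Y(z^{-1})\to(I-\Pi)-\Pi$ along the unit circle.
\end{proof}

\section{The scattering matrix}

\subsection{Construction of the scattering matrix}\label{sec:Sexist}

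\begin{proposition}\label{prop:S}
For $|z|=1$, $z\ne\pm1$, the operator $Y(z)$ is invertible. Hence
\eqref{eq:Sdef} has the unique solution
$\mathtt S(z)=Y(z)^{-1}Y(z^{-1})\Theta$, which is continuous at these points.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fund}(2) and \eqref{eq:W1}, the solutions $U^\pm(z)$ and
$U^\pm(\bar z)$ form a fundamental system. So we can write
\begin{equation}\label{eq:ab}
 U^\mp(z)=U^\pm(z)\alpha^\pm(z)+U^\pm(\bar z)\beta^\pm(z).
\end{equation}
Take the Wronskian of \eqref{eq:ab} with $U^\pm(\bar z)^*$, and then with its
own adjoint. By \eqref{eq:W0} and \eqref{eq:W1}, this gives
\begin{equation}\label{eq:flux}
 W\big(U^\pm(\bar z)^*,U^\mp(z)\big)=\pm(\bar z-z)\beta^\pm(z),\qquad
 (\beta^\pm)^*\beta^\pm=I+(\alpha^\pm)^*\alpha^\pm .
\end{equation}
The first identity and $W(U^*,V)^*=-W(V^*,U)$ imply
$\beta^\pm(z)^*=\beta^\mp(\bar z)$. The second then shows that $\beta^\pm(z)$
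and its adjoint are bounded below, so $\beta^\pm(z)$ is invertible. Thus
$W(U^+(\bar z)^*,U^-(z))$ is invertible, and so is $Y(z)$ by
Lemma~\ref{lem:fund}(2). In terms of Cauchy data, \eqref{eq:Sdef} is the
equation $Y(z^{-1})\Theta=Y(z)\mathtt S(z)$.
\end{proof}

\subsection{Continuity at the band edges}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Multiply $Y(z)\mathtt S(z)=Y(z^{-1})\Theta$ on the left by $D(z)$. By
Proposition~\ref{prop:D}, $D(z)Y(z)$ is invertible for $z$ near $1$, and
\[
 \mathtt S(z)=\big(D(z)Y(z)\big)^{-1}D(z)Y(z^{-1})\,\Theta
 \longrightarrow(I-2\Pi)\Theta .
\]
Continuity away from $\pm1$ is part of Proposition~\ref{prop:S}.
\end{proof}

\section{Non-accumulation of the discrete spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Let $u\in\ell^2(\mathbb Z,H)$ be an eigenvector with eigenvalue
$\lambda=z+z^{-1}>2$, where $0<z<1$. The constant Wronskians
$W(U^\pm(z)^*,u)$ tend to zero as $n\to\pm\infty$, so they vanish. By
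Lemma~\ref{lem:fund}(1), $u=U^+(z)x=-U^-(z)y$ for some $x,y\in H$. Then
$(x,y)$ is a nonzero vector in $\ker Y(z)$. Since $D(z)Y(z)\to I$, this is
impossible for $z$ near $1$. The first assertion follows.

If all $A_n-I$ and $B_n$ are compact, then so is $\mathcal J-\mathcal J_0$,
being the norm limit of its truncations to finitely many blocks. Weyl's
theorem states that a compact self-adjoint perturbation of a self-adjoint
operator leaves the essential spectrum unchanged
\cite[Section XIII.4]{RS}. Hence $\sigma_{ess}(\mathcal J)=[-2,2]$. The
discrete spectrum is then a bounded subset of $\mathbb R\setminus[-2,2]$ whose
only possible accumulation points are $\pm2$. Both are excluded by the first
assertion, so the discrete spectrum is finite.
\end{proof}

\appendix

\section{Higher and exponential moments}\label{app:moments}

We record how the arguments above give the remaining parts of
\cite[Theorems 1.2 and 1.3]{SSVW}. Under the $k$-th moment condition with
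$k\ge1$,
\[
 \sum_{m>n}mq_m\le n^{1-k}\sum_{m>n}m^kq_m=o(n^{1-k}).
\]
By \eqref{eq:tail}, the error in \eqref{eq:asymp} is therefore
$o(|n|^{1-k})$.

Under the exponential moment condition, fix $1<\rho<e^{\varepsilon/2}$. For
$|z|\le\rho$ and $m>j\ge0$ we have
$\|z^{2(m-j-1)}Q_m(z)\|\le\rho^{2m}q_m$, and the sequence
$\{\rho^{2m}q_m\}_{m>0}$ has finite moments of all orders. With this sequence
in place of $q_m$, the proof of Proposition~\ref{prop:jost} works on
$|z|\le\rho$. So $U^\pm$ extend holomorphically to
$0<|z|<e^{\varepsilon/2}$, with error $o(|n|^{-k})$ in \eqref{eq:asymp} for
every $k$. By the identity theorem \eqref{eq:W0} persists on this domain, and
hence so does Lemma~\ref{lem:fund}.

Thus, wherever $U^\pm(z)$ has been defined, it forms a fundamental system
with every operator solution $V$ for which $W(U^\pm(\bar z)^*,V)$ is
invertible. This covers all the pairs in \cite[Theorem 1.3]{SSVW}, with no
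assumption on compactness or dimension.

\section{The role of the closed range hypothesis}\label{app:range}

\begin{proposition}
Without any hypothesis on $\mathcal W(z_0)$, the limit in
Theorem~\ref{thm:S} holds in the strong operator topology. It holds in norm
only if $\mathcal W(z_0)$ has closed range.
\end{proposition}

\begin{proof}
Let $z_0=1$ and $T(z)=\mathtt S(z)\Theta$, so that $Y(z)T(z)=Y(z^{-1})$.
Solving \eqref{eq:ab} for $U^\pm(\bar z)$ gives
\[
 T=\begin{bmatrix}-\alpha^+(\beta^+)^{-1}&(\beta^-)^{-1}\\
   (\beta^+)^{-1}&-\alpha^-(\beta^-)^{-1}\end{bmatrix}.
\]
By \eqref{eq:flux}, both block columns are isometries. In particular $T(z)$
is uniformly bounded. Put $\Delta(z)=T(z)-(I-2\Pi)$. Continuity of $Y$ gives
$Y(1)\Delta(z)\to0$. Formula \eqref{eq:L}, which did not use the closed range
hypothesis, gives $\Pi\Delta(z)=\Pi(T(z)+I)\to0$. As $\ran Y(1)^*+\ran\Pi$ is
dense in $H^2$, we get $\Delta(z)\to0$ weakly. The block columns of the
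unitary operator $I-2\Pi$ are isometries too, so the convergence is strong.

If $\ran\mathcal W(1)$ is not closed, neither is $\ran Y(1)$. For each $z$ we
can then choose a unit vector $\xi=(x,y)$ with $\Pi\xi=0$ and
$\|Y(1)\xi\|\le|z-1|^2$. Regard vectors as operators defined on $\mathbb C$,
and put
\[
 \ell=x^*\widehat U^+(1)^*\Omega=-y^*\widehat U^-(1)^*\Omega+O(|z-1|^2).
\]
The computation in \eqref{eq:L} gives
$\ell\,Y(z^{\pm1})=\pm(z-1)(\xi^*+o(1))$. Hence $\xi^*T(z)=-\xi^*+o(1)$, that
is, $\xi^*\Delta(z)=-2\xi^*+o(1)$. So $\|\Delta(z)\|$ does not tend to zero.
\end{proof}

\begin{example}
The hypothesis cannot be dropped from Theorem~\ref{thm:eig} either. Take
$A_n=I$ for all $n$, $B_n=0$ for $n\ne0$, and $B_0\ge0$ compact of infinite
rank. Then $\mathcal W(1)=-B_0$. If $B_0x=bx$ with $x\ne0$ and $b>0$, choose
$z\in(0,1)$ with $z^{-1}-z=b$. The sequence $z^{|n|}x$ is an eigenvector of
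$\mathcal J$ with eigenvalue $\sqrt{4+b^2}$, and these eigenvalues accumulate
at $2$.
\end{example}

\end{document}
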